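\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sEnd}{\underline{\operatorname{End}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Stable endomorphism algebras without strings]
{Stable endomorphism algebras over special biserial algebras,
without strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schr\"oer and Zimmermann proved that every rigid module over a special
biserial algebra has a gentle stable endomorphism algebra. We give a
short proof of their theorem by linear algebra. It uses neither the
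classification of indecomposable modules, nor graph maps, nor
Auslander--Reiten theory.
\end{abstract}

\maketitle




\section{Introduction}

Fix an algebraically closed field $k$. A module $M$ over a $k$-algebra
$A$ is called \emph{rigid} if $\Ext^1_A(M,M)=0$. Its \emph{stable
endomorphism algebra} $\sEnd_A(M)$ is the quotient of $\End_A(M)$ by
the maps which factor through projective modules. Schr\"oer and
Zimmermann \cite{SZ} discovered that this algebra is gentle whenever
$A$ is special biserial and $M$ is rigid. Through Happel's embedding of
a derived category into a stable category, they deduced that gentleness
is preserved by derived equivalences. The aim of this note is an
elementary proof of their theorem in its full generality.

\medskip

We use the definitions of \cite{SZ}. Let $Q$ be a quiver, possibly
infinite, with vertex set $Q_0$ and arrow set $Q_1$. An arrow $\alpha$
runs from $s(\alpha)$ to $t(\alpha)$, and paths are read from left to
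right. Let $\rho$ be a set of relations, that is, of non-zero linear
combinations of parallel paths of length at least two. The pair
$(Q,\rho)$ is \emph{special biserial} if it satisfies:
\begin{enumerate}
\item[(1)] At each vertex, at most two arrows start and at most two
arrows end;
\item[(2)] For each arrow $\beta$, at most one length two path
$\alpha\beta$ and at most one length two path $\beta\gamma$ lie outside
$\rho$;
\item[(3)] No infinite path avoids having a subpath in $\rho$.
\end{enumerate}
It is \emph{gentle} if moreover:
\begin{enumerate}
\item[(4)] The set $\rho$ consists of paths of length two;
\item[(5)] For each arrow $\beta$, at most one length two path
$\alpha\beta$ and at most one length two path $\beta\gamma$ lie in
$\rho$.
\end{enumerate}
The same adjectives are used for algebras Morita equivalent to
$kQ/(\rho)$. The zero algebra is gentle, its quiver being empty. All
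modules are finitely generated right modules.

\begin{Thm}[{\cite[Theorem 1.1]{SZ}}]\label{main}
For every rigid module $M$ over a special biserial algebra $A$, the
algebra $\sEnd_A(M)$ is gentle.
\end{Thm}

\begin{Cor}[{\cite[Corollary 1.2]{SZ}}]\label{maincor}
Suppose that $A$ is gentle and finite-dimensional. Then every
$T\in D^b(A)$ with $\Hom(T,T[1])=0$ has a gentle endomorphism algebra.
The algebras derived equivalent to $A$ are gentle, and they form
finitely many Morita equivalence classes.
\end{Cor}

The proof in \cite{SZ} builds on Schr\"oer's work on gentle algebras
\cite{Sc}. It rests on the classification of string and band modules and
of their Auslander--Reiten sequences \cite{BR}, on the basis of graph
maps \cite{CB}, and on a case analysis in which the non-serial
projective-injective modules need separate treatment. Amiot, Plamondon
and Schroll \cite{APS} later reproved the invariance of gentleness under
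derived equivalence by means of the surface model of \cite{OPS}. Their
argument relies on the description of the indecomposable complexes and
their morphisms, and does not address Theorem \ref{main} for arbitrary
special biserial algebras.

We replace these tools by a functor $H$. Two copies of a module carry a
differential $d$, given by the arrows, and an involution $w$, which
exchanges the copies; $H$ is the homology of $d$. For any module $N$,
the image of $\End_A(N)$ under $H$ is gentle up to Morita equivalence.
For rigid $M$, the endomorphisms killed by $H$ factor through a
projective module. Both statements come from one identity for traces.
Beyond the basic theory of finite-dimensional algebras, the only result
quoted in the proof of Theorem \ref{main} is that rigid modules have
open orbits.

The division into these two steps is that of \cite{SZ}, where the
two-sided graph maps play the part of the kernel of $H$. Several
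ingredients are also known. The signs which define $d$ come from
\cite{BR}, and kernels modulo images are the coarsest subquotients in
the filtration method of Gelfand and Ponomarev \cite{GP}. Modules over
gentle algebras are decomposed into complexes in \cite{GLS}, and gentle
algebras are described by gluing triangular matrix algebras in
\cite{BuD} and \cite{DZ}. Lemma \ref{perp} can be viewed as an elementary
analogue of the relative Calabi--Yau duality of Brav and Dyckerhoff
\cite{BD}, and our use of it resembles the recognition of a parabolic
Lie subalgebra from its orthogonal. We have not found the resulting
argument in the literature.

Section \ref{basics} collects the standard facts we need, with proofs.
Section \ref{proofs} contains the proofs of the theorem and the
corollary, and Section \ref{examples} illustrates the functor $H$.

Maps are composed from left to right, so $fg$ means $f$ followed by $g$.




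\section{Known facts on special biserial algebras and rigid modules}
\label{basics}

Let $A=kQ/I$, where $I=(\rho)$ and $(Q,\rho)$ is special biserial. We
write $e_i$ for the trivial path at $i$. For a module $X$ we put
$X_i=Xe_i$, and $X_\alpha\colon X_{s(\alpha)}\to X_{t(\alpha)}$ denotes
the action of an arrow $\alpha$.

It suffices to prove Theorem \ref{main} for finite $Q$. Indeed, each
$e_iA$ is finite-dimensional by (1)--(3), so there is an exact sequence
$0\to K\to P\to M\to 0$ with $P$ projective and finite-dimensional.
Delete the vertices $i$ with $P_i=0$. The resulting quotient of $A$ is
special biserial, and $P$ is projective over it. Both $\Ext^1(M,M)$ and
$\sEnd(M)$ are computed from the sequence, so they do not change. From
now on $Q$ is finite. Then $I$ is admissible by (3).

Following \cite{BR}, choose maps $\sigma,\epsilon\colon Q_1\to\{1,-1\}$
such that
\begin{enumerate}
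\item[(i)] distinct arrows with the same start have distinct values of
$\sigma$, and distinct arrows with the same end have distinct values of
$\epsilon$;
\item[(ii)] if $t(\alpha)=s(\beta)$ and $\epsilon(\alpha)=\sigma(\beta)$,
then $\alpha\beta\in I$.
\end{enumerate}
This can be done vertex by vertex. Give the incoming arrows distinct
values of $\epsilon$, put $\sigma(\beta)=-\epsilon(\alpha)$ whenever
$\alpha\beta\notin I$, and give the remaining outgoing arrows unused
values of $\sigma$. By (1) and (2) no conflict arises.

The first lemma is the usual reduction to monomial relations, which goes
back to \cite{SW}.

\begin{Lem}\label{monomial}
If $M$ has no non-zero projective direct summand, then every path which
occurs in an element of $I$ annihilates $M$.
\end{Lem}

\begin{proof}
Call a path non-zero if it is not in $I$. By (2), the non-zero paths with
a given first arrow are the initial parts of a single path. They are
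linearly independent in $A$, because the radical is nilpotent. The same
holds for the non-zero paths with a given last arrow. Consequently:
\begin{enumerate}
\item[$(*)$] If an arrow annihilates, from the left or from the right, a
linear combination of distinct non-zero paths in $A$, then it annihilates
each path that occurs.
\end{enumerate}
Suppose that $p$ occurs in $r\in I$ and that $mp\neq0$ for some $m\in M$.
We may assume that all paths in $r$ are non-zero and run from $i$ to $j$.
By $(*)$, each of them is the longest non-zero path with its first arrow,
and the longest one with its last arrow. By (1), $r$ therefore involves
exactly two paths $p$ and $q$, with different first arrows and different
last arrows.

Thus $e_iA$ is spanned by the initial parts of $p$ and $q$. By $(*)$,
every linear dependence among them involves only $p$ and $q$, and the
socle of $e_iA$ is $kp$. So $\dim e_iA$ is the sum of the lengths of $p$
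and $q$, and by symmetry so is $\dim Ae_j$. It follows that $e_iA$ is the
whole injective envelope $\Hom_k(Ae_j,k)$ of its socle. The map
$e_iA\to M$, $a\mapsto ma$, is non-zero on the socle. Hence it is a split
monomorphism, a contradiction.
\end{proof}

We shall use the following form of Voigt's lemma, see
\cite[Proposition 1.1]{Ga} or \cite[Section 2.1]{GLS}: \emph{if $J$ is an
admissible ideal of $kQ$ and $X$ is a rigid $kQ/J$-module, then the
isomorphism class of $X$ is Zariski open in the variety of $kQ/J$-module
structures on the spaces $X_i$.} It has a well-known consequence, compare
\cite{HS}. For $\lambda\in(k^*)^{Q_1}$, let $M^\lambda$ be the
representation of $Q$ with the spaces $M_i$ and the maps
$\lambda_\alpha M_\alpha$.

\begin{Lem}\label{torus}
If $M$ is rigid and has no non-zero projective direct summand, then
$M^\lambda\simeq M$ for all $\lambda$.
\end{Lem}

\begin{proof}
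Let $J\supseteq I$ be the ideal generated by the paths which occur in
elements of $I$. By Lemma \ref{monomial}, $M$ is a $kQ/J$-module. It is
rigid as such, since extensions of $kQ/J$-modules are extensions of
$A$-modules. Rescaling the arrows is an automorphism of $kQ/J$, so all
$M^\lambda$ are rigid $kQ/J$-modules. By Voigt's lemma, the isomorphism
type of $M^\lambda$ partitions the connected variety $(k^*)^{Q_1}$ into
open sets. So there is only one type.
\end{proof}




\section{Proof of the main theorem}\label{proofs}

Put $\Sigma=Q_0\times\{1,-1\}$. To an $A$-module $X$ we attach the
$\Sigma$-graded vector space
\[
\wt X=\bigoplus_{(i,\eta)\in\Sigma}X_{(i,\eta)},
\qquad X_{(i,\eta)}=X_i,
\]
with two operators $w$ and $d$. The operator $w$ exchanges the two copies
of each $X_i$. The operator $d$ is given by
\[
X_\alpha\colon X_{(s(\alpha),\sigma(\alpha))}\longrightarrow
X_{(t(\alpha),\epsilon(\alpha))}\qquad(\alpha\in Q_1),
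\]
and is zero on the other components. It is well defined by (i), and by
(ii) we have
\[
d^2=0,\qquad w^2=1.
\]

A linear map $\wt X\to\wt Y$ has \emph{degree} $\xi$, a permutation of
$\Sigma$, if it sends $X_x$ into $Y_{\xi(x)}$ for all $x\in\Sigma$. It is
\emph{graded} if it has the identity as degree. The operator $w$ has
degree $\omega\colon(i,\eta)\mapsto(i,-\eta)$. By (i), the assignment
$(s(\alpha),\sigma(\alpha))\mapsto(t(\alpha),\epsilon(\alpha))$ extends to
a permutation $\delta$ of $\Sigma$, and $d$ has degree $\delta$. In
particular
\[
H(X)=\Ker d/\Img d
\]
is $\Sigma$-graded. Its dimension $2\dim X-2\operatorname{rank}d$ is
even.

Call a graded map $\wt X\to\wt Y$ \emph{even} if it commutes with both
$d$ and $w$, and \emph{odd} if it anticommutes with both. (In
characteristic two these notions agree.) Commuting with $w$ means having
the same component on the two copies of each $X_i$, and then commuting
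with $d$ means commuting with all arrows. So \emph{the even maps are just
the $A$-homomorphisms $X\to Y$}, and we identify the two. A product of
two odd maps is even. Every even or odd map $f$ induces a graded map
$H(f)$, compatibly with composition.

The letters $h$ and $l$, with or without decorations, will always denote
linear maps of degree $\delta^{-1}$ and $\omega=\omega^{-1}$,
respectively. Since $d^2$ and $w^2$ are scalars,
\begin{equation}\label{signs}
\begin{array}{ll}
dh+hd\text{ commutes with }d,\quad & dh-hd\text{ anticommutes with }d,\\
wl+lw\text{ commutes with }w, & wl-lw\text{ anticommutes with }w.
\end{array}
\end{equation}

\begin{Lem}\label{trace}
Let $\phi\colon\wt X\to\wt Y$ be a graded map.
\begin{enumerate}
\item[(a)] We have $\tr(\phi g)=0$ for all even $g\colon\wt Y\to\wt X$ if
and only if $\phi=(dh-hd)-(wl-lw)$ for some $h,l\colon\wt X\to\wt Y$.
\item[(b)] We have $\tr(\phi g)=0$ for all odd $g\colon\wt Y\to\wt X$ if
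and only if $\phi=(dh+hd)-(wl+lw)$ for some $h,l\colon\wt X\to\wt Y$.
\end{enumerate}
\end{Lem}

\begin{proof}
The trace of the composite is a perfect pairing between the maps
$\wt X\to\wt Y$ of degree $\xi^{-1}$ and the maps $\wt Y\to\wt X$ of
degree $\xi$. For graded $g$ we have
\[
\tr\big((dh\mp hd)g\big)=\tr\big(h(gd\mp dg)\big),\qquad
\tr\big((wl\mp lw)g\big)=\tr\big(l(gw\mp wg)\big).
\]
So the orthogonal of the space of all $(dh\mp hd)-(wl\mp lw)$ consists of
the even maps for the upper sign, and of the odd maps for the lower sign.
Now take orthogonals again.
\end{proof}

For the next two statements, let $N=N_1\oplus\dots\oplus N_n$ be any
direct sum of pairwise non-isomorphic indecomposable $A$-modules, and let
$\pi_i\in\End_A(N)$ be the projection onto $N_i$. Let $E$ be the algebra
of graded linear endomorphisms of $H(N)$, and put
\[
R=\{H(f)\mid f\in\End_A(N)\},\qquad
R^\perp=\{\phi\in E\mid\tr(\phi r)=0\text{ for all }r\in R\}.
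\]

\begin{Lem}\label{perp}
The product of any two elements of $R^\perp$ lies in $R$.
\end{Lem}

\begin{proof}
It is enough to show that each $\phi\in R^\perp$ is induced by an odd
map. Choose a graded decomposition $\wt N=\Img d\oplus H(N)\oplus L$ with
$\Ker d=\Img d\oplus H(N)$, and extend $\phi$ by zero on $\Img d\oplus L$.
Then $d\phi=0=\phi d$, and $\tr(\phi f)=\tr(\phi H(f))=0$ for all even
$f$. By Lemma \ref{trace}(a) there are $h$ and $l$ with
\[
g:=\phi-(dh-hd)=lw-wl.
\]
By \eqref{signs}, the first expression anticommutes with $d$ and the
second with $w$. So $g$ is odd. As $dh-hd$ maps $\Ker d$ into $\Img d$,
we get $H(g)=\phi$.
\end{proof}

\begin{Prop}\label{gentle}
There is a gentle pair $(\Gamma,\rho_\Gamma)$ with
$k\Gamma/(\rho_\Gamma)\simeq R$. The vertices of $\Gamma$ are the indices
$i$ with $H(N_i)\neq0$, and the trivial path at $i$ corresponds to
$H(\pi_i)$.
\end{Prop}

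\begin{proof}
Modulo its radical, $\End_A(N)$ is $k\pi_1\times\dots\times k\pi_n$. So
each graded component of $H(N)$ is an $\End_A(N)$-module with
one-dimensional composition factors. In each component choose a
composition series and a basis adapted to it. Multiplying by the $\pi_i$,
we can arrange that each basis vector lies in some $H(N_i)$. We obtain a
basis $B$ of $H(N)$ which is a disjoint union of chains, one for each
element of $\Sigma$, such that $B_i=B\cap H(N_i)$ is a basis of $H(N_i)$.
Write $a<b$ if $a$ and $b$ belong to the same chain and $b$ lies deeper
in the composition series. Let $E_{ab}$ be the matrix unit which sends
$a$ to $b$, and let $U$ be the span of the $E_{ab}$ with $a<b$. Then
$H(\pi_i)=\sum_{b\in B_i}E_{bb}$, the radical of $\End_A(N)$ is mapped
into $U$, and so
\begin{equation}\label{triangular}
R\subseteq U\oplus\bigoplus_i kH(\pi_i).
\end{equation}
Hence $R^\perp$ contains $U$, and it contains $E_{aa}-E_{bb}$ whenever
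$a$ and $b$ lie in the same $B_i$.

Suppose that $B_i$ is not empty. Its cardinality is even, so it contains
elements $a\neq b$. By Lemma \ref{perp},
\[
E_{aa}+E_{bb}=(E_{aa}-E_{bb})^2\in R,
\]
and \eqref{triangular} forces $B_i=\{a,b\}$. Summing the elements
$E_{aa}-E_{bb}$ over all such $i$, we get an invertible diagonal matrix
$z\in R^\perp$. Another application of Lemma \ref{perp} gives
$U=Uz\subseteq R$. Thus equality holds in \eqref{triangular}.

It remains to read off the quiver. For consecutive elements $a<b$ of a
chain, with $a\in B_i$ and $b\in B_j$, let $\Gamma$ have an arrow
$[a,b]\colon i\to j$. Let $\rho_\Gamma$ consist of the paths
$[a,b][b',c]$ with $b\neq b'$. Sending $[a,b]$ to $E_{ab}$ defines a
homomorphism $k\Gamma/(\rho_\Gamma)\to R$. It takes the paths of positive
length without a subpath in $\rho_\Gamma$ bijectively to the $E_{ab}$
with $a<b$, so it is an isomorphism. Conditions (1), (2) and (5) hold
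because each non-empty $B_i$ has two elements, each with at most one
successor and at most one predecessor. Condition (3) holds because the
chains are finite, and (4) is clear.
\end{proof}

Rigidity enters only in the second step.

\begin{Prop}\label{factor}
Let $M$ be rigid and without non-zero projective direct summands. Then
every $f\in\End_A(M)$ with $H(f)=0$ factors through a projective module.
\end{Prop}

\begin{proof}
Choose an exact sequence
$0\to K\to P\stackrel{\nu}{\to}M\to0$ with $P$ projective.

We claim that every odd map $g\colon\wt K\to\wt M$ extends to an odd map
$\wt P\to\wt M$. Lemma \ref{torus}, applied to
$\lambda_\alpha=-\sigma(\alpha)\epsilon(\alpha)$, gives invertible maps
$v_i\colon M_i\to M_i$ with
\[
\epsilon(\alpha)\,M_\alpha v_{t(\alpha)}
=-\sigma(\alpha)\,v_{s(\alpha)}M_\alpha
\qquad(\alpha\in Q_1).
\]
So the map $u$ which acts on $M_{(i,\eta)}$ as $\eta v_i$ is an odd
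automorphism of $\wt M$. The map $gu$ is even, and since $M$ is rigid it
extends to a homomorphism $g'\colon P\to M$. Then $g'u^{-1}$ is an odd
extension of $g$, as claimed.

Next we find $h,l\colon\wt M\to\wt M$ with
\begin{equation}\label{homotopy}
f=dh+hd=wl+lw.
\end{equation}
The existence of $h$ is the usual fact that, over a field, a chain map
which vanishes on homology is null-homotopic. Explicitly, decompose
$\wt M=\Img d\oplus H(M)\oplus L$ as before. Let $\pi$ be the projection
onto $H(M)$, and let $\kappa$ be the inverse of $d\colon L\to\Img d$,
extended by zero. Then $d\kappa+\kappa d=1-\pi$, and
$h=\kappa f+\pi f\kappa$ works. For $l$ take $cwf$, where $c$ is the
projection onto the sum of the $M_{(i,1)}$; this works because
$wcw=1-c$.

As $\nu$ is surjective on each component, $h$ and $l$ lift to maps
$h_1,l_1\colon\wt M\to\wt P$. Put
\[
\psi=(dh_1+h_1d)-(wl_1+l_1w).
\]
Then $\psi\nu=0$ by \eqref{homotopy}, so $\psi$ takes values in $\wt K$.
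By Lemma \ref{trace}(b), $\tr(\psi g)=0$ for all odd
$g\colon\wt P\to\wt M$. By the claim, the same holds for all odd
$g\colon\wt K\to\wt M$. Now Lemma \ref{trace}(b), applied to $M$ and $K$,
yields $h_2,l_2\colon\wt M\to\wt K$ with
$\psi=(dh_2+h_2d)-(wl_2+l_2w)$. Subtracting, we obtain a map
\[
F:=d(h_1-h_2)+(h_1-h_2)d=w(l_1-l_2)+(l_1-l_2)w
\]
from $\wt M$ to $\wt P$. By \eqref{signs} it commutes with $d$ and with
$w$, so it is a homomorphism $M\to P$. Finally $F\nu=dh+hd=f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Removing projective summands and repeated summands from $M$ changes
$\sEnd_A(M)$ only up to Morita equivalence. So we may assume that
$N=M\oplus A$ is a direct sum of pairwise non-isomorphic indecomposable
modules. Let $e\in\End_A(N)$ be the projection onto $A$. The ideal $(e)$
consists of the maps which factor through a projective module, and
$\sEnd_A(M)\simeq\End_A(N)/(e)$.

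Let $f\in\End_A(N)$ satisfy $H(f)=0$. Its component $M\to M$ lies in
$(e)$ by Proposition \ref{factor}, and its other three components lie in
$(e)$ trivially. Hence the kernel of $\End_A(N)\to R$ is contained in
$(e)$, and
\[
\sEnd_A(M)\simeq R/(H(e)).
\]
By Proposition \ref{gentle}, this algebra is obtained from the gentle
pair $(\Gamma,\rho_\Gamma)$ by deleting the vertices which belong to
projective summands, together with the arrows and relations that meet
them. Such a deletion preserves (1)--(5).
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
We repeat the deduction of \cite{SZ}. The repetitive algebra $\widehat A$
of a finite-dimensional gentle algebra is special biserial \cite{PS},
\cite{Ri}, and there is a fully faithful triangle functor
$G\colon D^b(A)\to\underline{\rm mod}(\widehat A)$ \cite[Chapter II]{H}.
Thus $\Ext^1_{\widehat A}(GT,GT)\simeq\Hom(T,T[1])=0$, and
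$\End(T)\simeq\sEnd_{\widehat A}(GT)$ is gentle by Theorem \ref{main}. If
$A'$ is derived equivalent to $A$, apply this to the complex which
corresponds to the regular $A'$-module, noting that (1)--(5) are
left-right symmetric. The algebras $A$ and $A'$ have isomorphic
Grothendieck groups, hence equally many simple modules, and there are
only finitely many gentle pairs with a given number of vertices.
\end{proof}




\section{Examples and remarks}\label{examples}

\paragraph{\bf Example 1}
Take $A=k[x]/(x^n)$ with $n\geq2$, and put $\sigma(x)=1$ and
$\epsilon(x)=-1$. Then $H(X)$ is the direct sum of the socle and the top
of $X$. Let $N$ be the sum of the modules $N_i=k[x]/(x^i)$ for
$1\leq i\leq n$. The two chains in the proof of Proposition \ref{gentle}
come from the inclusions $N_1\to\dots\to N_n$ and the surjections
$N_n\to\dots\to N_1$. So $R$ is given by the quiver
\[
1\rightleftarrows2\rightleftarrows\cdots\rightleftarrows n
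\]
with all cycles of length two as relations. For $n\geq4$, multiplication
by $x$ on $N_2$ is killed by $H$ but does not factor through a projective
module. Thus Proposition \ref{factor}, unlike Proposition \ref{gentle},
needs rigidity.

\vspace{0.4cm}

\paragraph{\bf Example 2}
Take $A=k\langle x,y\rangle/(x^2,y^2,xy-qyx)$ with $q\in k^*$, and put
$\sigma(x)=\epsilon(x)=1$ and $\sigma(y)=\epsilon(y)=-1$. Then $\delta$
is the identity, and
\[
H(X)=\Ker X_x/\Img X_x\;\oplus\;\Ker X_y/\Img X_y.
\]
The non-serial projective-injective module $A$ has $H(A)=0$. It
contributes no vertex to $\Gamma$, and the relation $xy-qyx$ requires no
special treatment in Section \ref{proofs}.

\vspace{0.4cm}

\paragraph{\bf Remark}
For comparison with \cite{SZ}, let $X$ be the module of a string of
length $m$. Then $\wt X$ has dimension $2m+2$ and $d$ has rank $m$, and
the two dimensions of $H(X)$ correspond to the two ends of the string.
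Propositions \ref{gentle} and \ref{factor} take the place of
\cite[Propositions 3.4 and 3.7]{SZ} and of the lemmas of \cite{Sc} used
there. In our argument, the fact that an indecomposable module has either
two ends or none is a consequence of Lemma \ref{perp}, so it does not
have to be taken from a classification.




\end{document}
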